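\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\la#1{\label{#1}}
\def\re#1{(\ref{#1})}
\def\p{\partial}
\def\s{\sigma}
\def\e{\epsilon}
\def\om{\omega}
\def\av#1{\langle #1\rangle}

\begin{document}
\begin{center}
{\Large The complete Painlev\'e list of fermionic KdV systems\\[5pt]
and the non-integrability of superCH}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.5 true cm
\begin{quote}
\centerline{{\bf Abstract}}
We classify the fermionic extensions of KdV which pass the Painlev\'e test,
with no bound on the resonances and for every finitely generated grassmann
algebra. This shows that a table of Devchand and Schiff is complete, and
proves a conjecture of Sakovich. We also show that their supersymmetric
Camassa-Holm equation, conjectured to be integrable, has no even quasi-local
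symmetries other than translations.
\end{quote}
\vskip 0.5 true cm

\noindent{\bf 1.\ }
The KdV and Camassa-Holm (CH) equations are geodesic flows on the
Bott-Virasoro group, and enlarging this to the superconformal group couples
them to an odd field $\xi$ \cite{ok,ds1}. Devchand and Schiff \cite{ds}
asked which couplings preserve integrability. Their tool was
{\it deconstruction}: the fields are expanded in a basis of a grassmann
algebra with finitely many generators, and the Painlev\'e test (P-test) of
\cite{wtc} is applied to the components. For the family
\be
u_t=-u_{xxx}+6uu_x-\xi\xi_{xx}\ ,\qquad
\xi_t=-c\,\xi_{xxx}+a\,u_x\xi+b\,u\xi_x\ ,\qquad c\ne0\ ,
\la{abc}\ee
the first deconstruction, $\xi=\tau w$, is
\be
u_t=-u_{xxx}+6uu_x\ ,\qquad w_t=-c\,w_{xxx}+a\,u_xw+b\,uw_x\ .
\la{first}\ee
At a pole of $u$, the equation for $w$ has three exponents $n_1<n_2<n_3$.
Eight cases were found to pass the test in \cite{ds}, in a search limited to
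$N=n_3-n_1<10$. Sakovich \cite{sak} met the same problem for general pairs of
coupled KdV equations. He checked leading exponents down to $-10$ by computer
and conjectured that none below $-3$ can occur.

We remove these bounds in sections 2 and 3, and treat all higher
deconstructions in section 4. In section 5 we turn to the supersymmetric CH
equation (superCH), whose integrability was conjectured in \cite{ds} on the
evidence of \cite{ds1}. With integrability understood as the existence of
higher symmetries or conservation laws, the conjecture is false.

\medskip
\noindent{\bf 2.\ }
Write the singularity manifold as $z=x-\psi(t)=0$, let primes denote
$t$-derivatives, and put
$$
h=-\tfrac16\psi'\ ,\quad u=h+U\ ,\quad
A=\frac ac\ ,\quad B=\frac bc\ ,\quad \s=\frac1c\ ,\quad \e=B-6\s\ .
$$
In the coordinates $(z,t)$, with $W=\xi\xi_z$, the system \re{abc} reads
$$
U_t+h'+U_{zzz}-6UU_z=-W_z\ ,\qquad
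\s\xi_t+\xi_{zzz}=AU_z\xi+(BU+\e h)\xi_z\ .
$$
Inserting $U=2z^{-2}+\sum_{m\ge0}U_mz^m$, $\xi=\sum\xi_nz^n$ and
$W=\sum W_nz^n$ gives
\begin{align}
(m{+}3)(m{-}2)(m{-}4)\,U_m&=-U'_{m-3}-\delta_{m3}h'
+(m{-}2)\Bigl(3\sum_{i=0}^{m-2}U_iU_{m-2-i}-W_{m-2}\Bigr),\la{recU}\\
P(n)\,\xi_n&=\sum_{\ell\ge2}T_\ell(n-\ell)\,\xi_{n-\ell}\ ,\la{recx}
\end{align}
where
\begin{align*}
P(n)&=n(n-1)(n-2)-2Bn+4A\ ,\\
T_\ell(n)&=\bigl((\ell-2)A+Bn\bigr)U_{\ell-2}
+\delta_{\ell2}\,\e hn-\delta_{\ell3}\,\s\p_t\ .
\end{align*}
The exponents are the roots of $P$, so
\be
n_1+n_2+n_3=3\ ,\qquad 4A=-n_1n_2n_3\ ,\qquad 2+4B=\sum(n_i-1)^2\ .
\la{vieta}\ee

In the first deconstruction $W=0$. The functions $h$, $\alpha\equiv U_2$ and
$U_4$ are then arbitrary, and
$$
U_0=U_1=0\ ,\qquad U_3=\tfrac16h'\ ,\qquad U_5=-\tfrac1{24}\alpha'\ .
$$
As in \cite{ds}, the system \re{first} {\it passes the P-test} if the $n_i$
are distinct integers and \re{recx} is solvable with arbitrary
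$\xi_{n_1},\xi_{n_2},\xi_{n_3}$, for all $h,\alpha,U_4$.

Think of $T_\ell(n)$ as a step of length $\ell$ starting at $n$. Iterating
\re{recx} shows that the test is passed precisely when the three
differential operators
\be
O_{ij}=\sum T_{m_s-m_{s-1}}(m_{s-1})\,\frac1{P(m_{s-1})}\cdots
\frac1{P(m_1)}\,T_{m_1-m_0}(m_0)\ ,\qquad i<j\ ,
\la{O}\ee
vanish. The sum is over chains $n_i=m_0<\dots<m_s=n_j$ with steps of length
at least 2 and with no root of $P$ as an interior point.

Two observations make these sums manageable. First, the substitution
$a\to b-a$, which replaces the $w$ equation by its adjoint
(cf.\ \cite{dark}), preserves the test. Indeed the new data satisfy
$\tilde P(2-n)=-P(n)$ and $\tilde T_\ell(2-n-\ell)=-T_\ell(n)^\dagger$.
Reversing the chains, we see that the new operators \re{O} are minus the
adjoints of the old ones. We call the two systems {\it dual}.

Second, give $h,\alpha,U_4,\p_t$ the weights $2,4,6,3$. By \re{recU},
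$T_\ell$ is homogeneous of weight $\ell$. Write $O_{ij}$ with all powers of
$\p_t$ on the right. Its terms linear in the arbitrary functions come from
chains of 3-steps with just one step of another length. A term in $h$ needs
a 2-step and a term in $\alpha$ needs a 4-step. A term in $h'$ comes from a
5-step or from a 2-step differentiated once. A term in $\alpha'$ comes from a
7-step or from a 4-step differentiated once. These four kinds of terms will
suffice.

\medskip
\noindent{\bf 3.\ }
Our first result holds for all complex $a,b,c$ with $c\neq0$.

\smallskip
\noindent{\bf (A)} {\em The system \re{first} passes the P-test only in the
eight cases of the table.}

\begin{center}
\begin{tabular}{|c|c|c|c|l|c|}
\hline
 & $N$ & $n_i$ & $(a,b,c)$ & & higher deconstructions\\ \hline
$i$ & 2 & $0,1,2$ & $(0,0,c)$ & & fail\\
$ii$ & 4 & $-1,1,3$ & $(3,6,4)$ & kuperKdV \cite{k} & pass\\
$iii$ & 5 & $-2,2,3$ & $(3,3,1)$ & superKdV \cite{mr} & pass\\
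$iv$ & 5 & $-2,2,3$ & $(-6,-6,-2)$ & & fail\\
$v$ & 5 & $-1,0,4$ & $(0,3,1)$ & dual of $iii$ & fail\\
$vi$ & 5 & $-1,0,4$ & $(0,-6,-2)$ & dual of $iv$ & fail\\
$vii$ & 7 & $-3,2,4$ & $(6,6,1)$ & linearised KdV & pass\\
$viii$ & 7 & $-2,0,5$ & $(0,6,1)$ & dual of $vii$ & fail\\ \hline
\end{tabular}\\[6pt]
{\sf Table: All cases of \re{first} which pass the P-test}
\end{center}

\noindent
That these cases do pass is known \cite{ds,sak}. To exclude all others, we
may assume by duality that $n_2\ge1$, so that
$$
(n_1,n_2,n_3)=(1-2k-d,\ k+1,\ k+1+d)\ ,\qquad k\ge0\ ,\quad d\ge1\ .
$$
The gaps between exponents are also the basic parameters in the study of
third order finite-gap operators by Etingof and Rains \cite{er}.

We begin with $O_{23}$, supposing $d\ge2$. By \re{vieta}, $A\ge0$ and $B>0$.
Every step starts at some $n\ge1$, so $n$, $2A+Bn$ and $3A+Bn$ are positive.
At every interior point $P<0$. Hence chains consisting of the same steps in
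different orders cannot cancel in the following terms.
\begin{itemize}
\item If $d=3M$, the term $\p_t^M$ has a nonzero coefficient.
\item If $d=3M+4$, so does the term $\alpha\,\p_t^M$.
\item If $d=3M+2$, the coefficient of $h\,\p_t^M$ is a nonzero multiple of
$\e$, so $\e=0$. There are then no 2-steps, and for $M\ge1$ the 5-steps give
$h'\p_t^{M-1}$ a nonzero coefficient.
\end{itemize}
Therefore either $d=1$, or $d=2$ and $\e=0$.

Two infinite families remain. For these we use chains starting at $n_1$,
whose contributions vary in sign but can be summed exactly. Consider a chain
from $n_1$ to a root $n_*$ made of $j$ 3-steps, one $\ell$-step, and $l$
further 3-steps, with $j+l=M$. The $\ell$-step starts at
$n=n_1+3j=n_*-\ell-3l$. Let $\pi_l$ be the product of $1/P$ over the interior
points, so that $\pi_{l+1}/\pi_l=P(n_1+3j)/P(n_*-3l-3)$. We need three cases:
$$
\begin{array}{c|cccc|c|c|c}
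 &d&n_*&\ell&M&P(n_1+3j)&P(n_*-3l-3)&\mu,\nu\\ \hline
{\rm I}&2&n_2&5&k{-}1&3j(3l{+}5)(3l{+}7)&(3j{+}2)(3l{+}3)(3l{+}5)&7/3,\,5/3\\
{\rm II}&1&n_3&2&k&3j(3l{+}1)(3l{+}2)&(3j{-}1)(3l{+}2)(3l{+}3)&1/3,\,2/3\\
{\rm III}&1&n_2&4&k{-}1&3j(3l{+}4)(3l{+}5)&(3j{+}1)(3l{+}3)(3l{+}4)&5/3,\,4/3
\end{array}
$$
In each case the ratio is $j(l+\mu)/\bigl((l+1)(j-1+\nu)\bigr)$. Thus $\pi_l$
is a nonzero constant times $\binom Ml(\mu)_l(\nu)_j$, where
$(\mu)_l=\mu(\mu+1)\cdots(\mu+l-1)$. Put $\av F=\sum\pi_lF(l)/\sum\pi_l$.
The Chu-Vandermonde identity $\sum_l\binom Ml(\mu)_l(\nu)_j=(\mu+\nu)_M$ yields
\be
\begin{gathered}
\av l=\frac{M\mu}{\mu+\nu}\ ,\qquad
\av{l(l-1)}=\frac{M(M-1)(\mu)_2}{(\mu+\nu)_2}\ ,\\
\av{l(j+\nu)F(l)}=\frac{M(M+\mu+\nu)\,\mu\nu}{(\mu+\nu)_2}\,\av{F(l+1)}_+\ ,
\end{gathered}
\la{mom}\ee
where $\av{\ }_+$ is the average with parameters $(M-1,\mu+1,\nu+1)$.

Let $d=2$, $\e=0$ and $k\ge1$. Here $A=\frac14(2k+1)(k+1)(k+3)$ and
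$B=\frac32(k+1)^2$. In case I we have $\av n=-\frac34(k+3)$. The coefficient
of $h'\p_t^{k-1}$ in $O_{12}$ is therefore a nonzero multiple of
$$
\av{3A+Bn}=\tfrac38(k-1)(k+1)(k+3)\ .
$$
So $d=2$ allows only $k=0$ and $k=1$. Since $\s=B/6$, these are $ii$ and $vii$.

Now let $d=1$ and put $K=k(k+1)$, so that $A=\frac12K(k+2)$ and $B=\frac32K$.
The value $k=0$ gives $i$. For $k\ge1$ we take the coefficient of
$h'\p_t^{k-1}$ in $O_{13}$, using case II. The 2-step can be differentiated
by any of the $l$ steps which follow it. A 5-step arises by merging the
2-step with the next 3-step. This removes a factor $-\s\p_t$ and multiplies
$\pi_l$ by $P(n_3-3l)$, which vanishes for $l=0$, as it should. Up to a
nonzero factor the coefficient is thus
$$
-\s\e\,\av{ln}+\tfrac16\av{(3A+Bn)\,P(n_3-3l)}\ .
$$
Here $n=k-3l$, $\ 3A+Bn=\frac32K(2k+2-3l)$ and $P(n_3-3l)=9l(j+\nu)(3l-1)$.
The prefactor in the last formula of \re{mom} is $K/9$, and
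$$
\av{l(k-3l)}=-\tfrac13K\ ,\qquad \av{(2k-1-3l)(3l+2)}_+=\tfrac13(K+4)\ .
$$
The coefficient is therefore $\frac1{12}K\bigl(4\s\e+K(K+4)\bigr)$, and it
vanishes only if
\be
24\s^2-6K\s-K(K+4)=0\ .
\la{c1}\ee
For $k=1$ the roots are $\s=1$ and $\s=-\frac12$, which give $iii$ and $iv$.

For $k\ge2$ there is also a term $\alpha'\p_t^{k-2}$ in $O_{12}$. By the same
reasoning in case III, its coefficient is a nonzero multiple of
$$
-\s\av{l(2A+Bn)}-\tfrac1{24}\av{(5A+Bn)\,P(n_2-3l)}\ .
$$
Now $2A+Bn=\frac12K(5M-9l)$, $\ 5A+Bn=\frac12K(8M+9-9l)$ and
$P(n_2-3l)=9l(j+\nu)(3l+1)$. The prefactor in \re{mom} is
$\frac5{27}M(M+3)$, and
$$
\av{l(5M-9l)}=-\tfrac59M(M+3)\ ,\qquad \av{(8M-9l)(3l+4)}_+=4(K+2)\ .
$$
The result is $\frac5{18}KM(M+3)\bigl(\s-\frac12(K+2)\bigr)$, so
$\s=\frac12(K+2)$. But then the left side of \re{c1} equals
$2(K+3)(K+4)\ne0$. This excludes every $k\ge2$ and proves (A).

Sakovich's conjecture follows. It concerns nondegenerate pairs of KdV
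equations for $u,v$ with arbitrary quadratic couplings, and says that the
P-test fails if there is a generic branch $u\sim z^{-2}$, $v\sim z^\beta$
with $\beta<-3$. In \cite[\S2.1.4]{sak} the case $\beta=-4$ is excluded, and
for $\beta\le-5$ the system is reduced, up to scalings, to \re{first} with
multiples of $uu_x$ and $u_t$ added to the second equation. These sources
first affect $v$ at order $z^{-2}$, so $\beta$ is a root of $P$. If such a
system passed the test, differences of solutions $v$ with the same $u$ would
show that \re{first} passes it. By (A), however, every root is then at least
$-3$.

\medskip
\noindent{\bf 4.\ }
In a higher deconstruction of \re{abc}, each component other than the body
of $u$ obeys a linear equation. Its homogeneous part is the $w$ equation or
the linearised KdV equation, and its source involves components of lower
degree in the generators. The test is passed if \re{first} passes it and each
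of these equations has a Laurent series solution, whichever Laurent solutions
were chosen in lower degrees. No leading orders are prescribed for these
components.

\smallskip
\noindent{\bf (B)} {\em With any finite number $\ge2$ of odd generators,
\re{abc} passes the P-test exactly in the cases $ii$, $iii$ and $vii$.}
\smallskip

\noindent
These three systems are known. The first two were selected by Mathieu
\cite{m}, and for the third see \cite[Appendix A]{dm}. What (B) adds is that
the list is complete whatever the leading orders and the algebra. It also
amends \cite{ds}, where only $iv$ and $vi$ are reported to fail.

By (A) we need only go through the table, and failure with two generators
implies failure with more. In the cases $i,v,vi,viii$ one exponent is $0$, so
the other two add up to 3. Take $\xi=\tau_1w_1+\tau_2w_2$, with $w_1,w_2$
starting at these two exponents. Then $W$ starts exactly at $z^2$, so the
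source for the $\tau_1\tau_2$ component of $u$ first appears at the resonance
$m=4$. The homogeneous terms satisfy this resonance condition identically, so
the source violates it.

For $ii,iii,iv$ we let $\psi,U_2,U_4$ be arbitrary even functions and the
$\xi_{n_i}$ arbitrary odd functions, with $\xi_n=0$ for $n<n_1$. The
non-resonant relations \re{recU}, \re{recx} determine all other coefficients,
by induction first on the degree in the generators and then on the index. We
have $W_n=\sum(j-i)\xi_i\xi_j$, summed over $i<j$ with $i+j=n+1$, and
$$
U_0=\tfrac1{12}W_{-2}\ ,\qquad U_1=\tfrac1{12}W_{-1}\ ,\qquad
6U_3=h'+U_0'-6U_0U_1+W_1\ .
$$
It remains to check that $W_n=0$ for $n\le-3$, that \re{recx} holds at $n_2$
and $n_3$, and that
\be
-U_1'+12U_0U_2+6U_1^2-2W_2=0\ .
\la{res4}\ee
This is \re{recU} at $m=4$; at $m=2$ there is no condition. Write
$\theta=\xi_{n_1}$, so that $\theta^2=0$.

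In case $ii$, $(A,B,\s,\e)=(\frac34,\frac32,\frac14,0)$ and $\xi_0=0$. So
$W_n=0$ for $n\le-2$, $U_0=0$ and $U_1=\frac16\theta\xi_1$. Since $T_2=0$ and
$T_4(-1)=0$, \re{recx} holds at $n=1,3$. At $n=2,4$ it gives
$\xi_2=\frac1{12}\theta'$ and $\theta\xi_4=-\frac1{60}\theta\xi_1'$. Hence
$W_2=5\theta\xi_4+\xi_1\xi_2=-\frac1{12}(\theta\xi_1)'$, and \re{res4} holds.

In cases $iii$ and $iv$, $A=B=3$ and $\s\e=-3$. Here $\xi_{-1}=0$ and $\xi_0$
is a multiple of $\theta$, so $W_n=0$ for $n\le-3$. We find in turn
$$
U_1=\tfrac13\theta\xi_2\ ,\quad \xi_1=-\tfrac\s6\theta'\ ,\quad
U_0=-\tfrac\s{24}\theta\theta'\ ,\quad \xi_0=-\tfrac16\e h\theta\ ,\quad
U_3\theta=\tfrac16h'\theta\ .
$$
The relation at $n=2$ holds because $T_2(0)=T_4(-2)=0$. At $n=3$ it reads
$\frac16(\s\e+3)h'\theta=0$, which is true. At $n=5$ it gives
$42\,\theta\xi_5=3\e h\theta\xi_3-\s\theta\xi_2'+9U_2\theta\xi_1$, whence
$$
W_2=7\theta\xi_5+3\xi_0\xi_3+\xi_1\xi_2=-\tfrac\s6(\theta\xi_2)'+6U_0U_2\ .
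$$
Thus \re{res4} becomes $\frac13(\s-1)(\theta\xi_2)'=0$. This holds for $iii$
and fails, already with two generators, for $iv$.

For $vii$ we use the substitution recorded in \cite{dm}. Let $\tilde u$ be
the KdV series with arbitrary even data. Let $\chi$ be the general odd series
solution of $\chi_t=-\chi_{xxx}+6\tilde u\chi_x$, which exists because the
operators \re{O} vanish in case $viii$. Then $\rho=\chi\chi_x$ satisfies
$$
\rho^2=\rho\chi_x=0\ ,\qquad
\rho_t+\rho_{xxx}-6(\tilde u\rho)_x=3\chi_x\chi_{xxx}\ .
$$
It follows that $u=\tilde u-\frac13\rho$ and $\xi=\chi_x$ solve \re{abc}. The
three arbitrary functions in $\xi$ are supplied by $\chi_{-2},\chi_0',\chi_5$.

In each of the three surviving cases, expanding in the nilpotent part of
$\psi$ gives Laurent series for all components. This accounts for the triple
pole noticed in \cite{ds}, since
$2(z-\tau_1\tau_2\psi_1)^{-2}=2z^{-2}+4\tau_1\tau_2\psi_1z^{-3}$. Changing
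the arbitrary data in degree $D>0$ leaves lower degrees unchanged, and adds
the general Laurent solution of the homogeneous equations in degree $D$. By
induction on $D$, every choice of Laurent solutions in lower degrees extends
to a full solution. This proves (B).

\medskip
\noindent{\bf 5.\ }
Up to scalings, the supersymmetric geodesic flows of the $H^1$ metrics in
\cite{ds1} are
\be
\begin{aligned}
m_t&=\kappa u_{xxx}-um_x-2u_xm+2\xi\xi_{xx}+\tfrac23\xi_x\xi_{xxx}\ ,
& m&=u-u_{xx}\ ,\\
\eta_t&=\kappa\xi_{xxx}-u\eta_x-\tfrac32u_x\eta-\tfrac12m\xi_x\ ,
& \eta&=\xi-\xi_{xx}\ .
\end{aligned}
\la{sch}\ee
SuperCH is the case $\kappa=0$. Put $u=u_0+v$, where $u_0$ is a constant for
which
$$
\lambda=\frac{\kappa-2u_0}{\kappa-\frac12u_0}
$$
is either 4 or transcendental. For superCH this allows every $u_0\ne0$. For
$\kappa\ne0$ it allows all but countably many $u_0$.

We work in the framework of Mikhailov and Novikov \cite{mn}. An {\it even
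quasi-local vector field} is a parity-preserving formal series
$Q=\sum_{D\ge0}Q_D$, where $Q_D$ has degree $D$ in $(v,\xi)$ and is built
from them, with constant complex coefficients, by finitely many products and
applications of $\p_x$ and $(1-\p_x^2)^{-1}$. This includes the Taylor series
of every even local flow which is analytic at the constant state and has no
explicit dependence on $x,t$. CH itself has infinitely many symmetries in
this class \cite{mn}.

\smallskip
\noindent{\bf (C)} {\em Every even quasi-local vector field commuting with
\re{sch} is a linear combination of $(u_x,\xi_x)$ and $(u_t,\xi_t)$.}
\smallskip

\noindent
The proof uses three-wave resonances, an idea which goes back to Zakharov and
Schulman \cite{zs}. We identify each term with its symbol, obtained by
evaluating it on exponentials $e^{k_ix}$; from here on $k$ denotes a wave
number. Symbols are rational, and their denominators are products of factors
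$1-k^2$, with $k$ a sum of some of the $k_i$.

Let $\om(k)=k/(1-k^2)$. After adding $(\kappa+u_0)(v_x,\xi_x)$, the flow
\re{sch} is $V_1+V_2$, where the linear part $V_1$ is diagonal with symbol
$(\kappa-\frac12u_0)(\lambda\om,\om)$. We shall use two pieces of the
quadratic part $V_2$. The $v\xi$ term of $\xi_t$, with wave numbers $k,p$ and
$r=k+p$, and the $\xi\xi$ term of $v_t$, with wave numbers $p,q$, have the
symbols
$$
C=-\tfrac12\,\om(r)\,(3-p^2-pr)\ ,\qquad
E=\frac{(q^2-p^2)(3+pq)}{3\bigl(1-(p+q)^2\bigr)}\ .
$$

Let $Q$ commute with $V_1+V_2$. Its linear part is diagonal, with symbols
$(f,g)$ whose only possible finite poles are $\pm1$. So $[V_1,Q_1]=0$, and
hence $[V_2,Q_0]=0$. Since $Q_0$ is a constant shift of $v$, and
$C\not\equiv0$ at $k=0$, we have $Q_0=0$. The $v\xi$ term of
$[V_1,Q_2]+[V_2,Q_1]=0$ now says that
\be
\bigl(f(k)+g(p)-g(r)\bigr)\,C=\bigl(\lambda\om(k)+\om(p)-\om(r)\bigr)\,\hat C
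\la{hom}\ee
for some symbol $\hat C$. With $S=pr$ we have
\begin{gather*}
\lambda\om(k)+\om(p)-\om(r)=\frac{k\,R(p,r)}{(1-k^2)(1-p^2)(1-r^2)}\ ,\\
\begin{aligned}
R&=\lambda(1-p^2)(1-r^2)-(1+pr)(1-k^2)\\
&=\lambda(1-S)^2-(1+S)+k^2(S+1-\lambda)\ .
\end{aligned}
\end{gather*}
The quartic $R$ does not vanish identically on any of the lines $k=\pm1$,
$p=\pm1$, $r=\pm1$, $r=0$. Nor does it vanish identically on the irreducible
conic $p^2+pr=3$, because $R(3,-2)=24(\lambda-5)$. So $R$ is coprime to the
numerator of $C$ and to all denominators, and \re{hom} gives
\be
f(k)+g(p)=g(r)\qquad\mbox{on the curve }R=0\ .
\la{fe}\ee
We solve this by examining the possible poles of $f$ and $g$.

Consider infinity first. Suppose $f=f_nk^n+\dots$ and $g=g_nk^n+\dots$ there,
with $n\ge1$ and $f_n,g_n$ not both zero. On the curve,
$$
k^2=\frac{1+S-\lambda(1-S)^2}{S+1-\lambda}\ .
$$
As $S\to\lambda-1$ the numerator tends to
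$-\lambda(\lambda-1)(\lambda-3)\ne0$. This gives points with $k\to\infty$ and
$p\to0$, so $f_n=g_n$. As $S\to\infty$ we obtain points with $k\to\infty$ and
$r/k\to X$, where $X(1-X)=1/\lambda$. Then \re{fe} requires
$$
X^n-(X-1)^n=1\ .
$$
Since $X$ is either $\frac12$ or transcendental, $n=1$. After subtracting a
multiple of the $x$-translation we may therefore assume that $f$ and $g$ are
bounded at infinity.

Near $p=1$ we can write $g(p)=G\bigl(\om(p)+\frac13\bigr)+O(1)$ with $G$ a
polynomial, because $1/\om$ is a local coordinate there. The curve passes
through $(k,p,r)=(1,1,2)$ and $(1,0,1)$. On a branch through either point,
$k$ takes all values near 1 and $\lambda\om(k)+\om(p)=\om(r)$. Put
$Y=\lambda\om(k)+\frac13$ and $\delta=\frac12(\lambda-1)$. We use
$$
\om(1+\zeta)=-\frac1{2\zeta}+O(1)\ ,\qquad
\om(2+\zeta)=-\tfrac23+\tfrac59\zeta+O(\zeta^2)\ ,\qquad
\om(\zeta)=\zeta+O(\zeta^3)\ .
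$$
Up to errors $O(Y^{-2})$, we have $k=1-\lambda/(2Y)$, and on the two branches
respectively
\begin{align*}
p&=1+\frac1{2Y}\ , & r&=2-\frac\delta Y\ , &
\om(p)+\tfrac13&=-Y-\frac{5\delta}{9Y}\ ,\\
r&=1-\frac1{2Y}\ , & p&=\frac\delta Y\ , &
\om(r)+\tfrac13&=Y+\frac\delta Y\ .
\end{align*}
Now $g$ is regular at $0$ and $2$. Evaluating $f(k)$ from \re{fe} on both
branches, we conclude that
\be
G\Bigl(Y+\frac\delta Y+O(Y^{-2})\Bigr)
+G\Bigl(-Y-\frac{5\delta}{9Y}+O(Y^{-2})\Bigr)=O(1)\ .
\la{G}\ee
Suppose $G=G_nY^n+G_{n-1}Y^{n-1}+\dots$ has degree $n\ge2$. The leading order
forces $n$ to be odd, so $n\ge3$. The left side of \re{G} is then
$$
2G_{n-1}Y^{n-1}+\tfrac49\,n\,\delta\,G_nY^{n-2}+O(Y^{n-3})\ ,
$$
which is unbounded. Hence $\deg G\le1$, and $(f,g)=g_+(\lambda\om,\om)+O(1)$
near $1$, for some constant $g_+$.

The curve is invariant under $(p,r)\to(-p,-r)$, so the same holds near $-1$
with a constant $g_-$. At the point $(k,p,r)=(-2,1,-1)$ of the curve, $\om(p)$
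is unbounded while $\om(p)-\om(r)$ is bounded, so \re{fe} gives $g_+=g_-$.
After subtracting a multiple of $V_1+V_2$ from $Q$, the functions $f$ and $g$
have no poles and are therefore constant. By \re{fe}, $f=0$.

If $g\ne0$, the $\xi\xi$ term of $[V_1,Q_2]+[V_2,Q_1]=0$ shows that $E$ is a
symbol times $\lambda\om(p+q)-\om(p)-\om(q)$. Then $R(-p,q)$ divides
$(q^2-p^2)(3+pq)$. This is impossible, because both are quartic and
$R(0,0)=\lambda-1\ne0$. So $Q_1=0$.

Finally, the lowest nonzero term $Q_D$ of what remains would have $D\ge2$ and
commute with $V_1$. Each of its symbols is then annihilated by a factor
$\sum c_i\om(k_i)-c_0\,\om(\sum k_i)$, with all $c_i\in\{1,\lambda\}$. This
factor has a pole along $\sum k_i=1$, so it is not zero. Hence nothing
remains, and (C) is proved.

The system \re{sch} is hamiltonian, with a hamiltonian operator which is
differential in $m,\eta$ \cite{ds1,ds}. This operator takes the gradient of
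an even conserved functional with quasi-local density to a symmetry covered by
(C). Every such functional is therefore a linear combination of the momentum
$\int u\,dx$, the geodesic energy and a Casimir. For example, the CH integral
$\int(u^3+uu_x^2)\,dx$ generates a flow with nonzero cubic part, so no
quasi-local fermionic terms can complete it to an integral of superCH.

Statement (C) does not cover odd symmetries, or nonlocalities other than
$(1-\p_x^2)^{-1}$. Nor does it concern supersymmetric systems outside
\re{sch}, such as the bihamiltonian Hunter-Saxton extension of Lenells
\cite{len}. Within \re{sch}, it shows that the CH hierarchy is lost even
though the flow is geodesic and supersymmetric, and even though the
reductions of superCH studied in \cite{ds1} pass the P-test.

\end{document}
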